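# The length of dressing chains of the D=2 Toda lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the number of times the D=2 Toda lattice can be modified by means of its dressing chain. Suppose that $k$ consecutive Darboux transformations of a nonconstant solution are given by local formulas in the variables of a lattice $u_{XY}=F(u,u_X,u_Y)$ whose cell covers $p$ Toda sites. Then $k\le p+1$, for any number of fields, any range of interaction and any order of the formulas. The bound is exact for $p=1$ and $p=2$. For larger $p$ we reach $k=p+1$ with lattices containing higher derivatives. The corresponding chain for the Davey–Stewartson equations has length exactly three.

## 1. Introduction

Our starting point is the D=2 Toda lattice (TL)
$$(\log h_n)_{XY}=h_{n+1}-2h_n+h_{n-1},\tag{1}$$
which is generated by the Schlesinger transformations $n\to n+1$ of the Davey–Stewartson equations (DS). Its Darboux transformations are described by the Volterra equations
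$$(\log\alpha_n)_Y=\beta_n-\beta_{n+1},\qquad(\log\beta_n)_X=\alpha_{n-1}-\alpha_n.\tag{2}$$
Every solution of (2) yields two solutions of (1), namely $h_n=\alpha_{n-1}\beta_n$ and $\hat h_n=\alpha_n\beta_n$. We call it a *link* from $h$ to $\hat h$. A *dressing chain of length $k$* consists of $k$ links, each beginning where the previous one ends:
$$\alpha^{(s+1)}_{n-1}\beta^{(s+1)}_n=\alpha^{(s)}_n\beta^{(s)}_n,\qquad s=1,\dots,k-1.\tag{3}$$

These chains appear in the work of Yurov [1]: put $\alpha_n=\xi_{n,X}$ and $\beta_n=-e^{\xi_{n-1}-\xi_n}$ in his equations (51), (53). For D=1 he showed that the method of Borisov and Zykov [2] leads from TL to the Volterra equations and back, and he called the chain closed. This return takes place because the old link is discarded when the new one is added.

If all links are kept, (2)–(3) is a system with constraints. It gives a $k$-th modified lattice $m^kTL$ only if the constraints can be solved by local formulas in unconstrained variables. We ask for which $k$ this is possible. The answer should not depend on a particular way of eliminating the potentials, so we allow any number of fields and substitutions of any order.

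In Sec. 2 we encode a chain by one difference operator. In Sec. 3 we prove the bound $k\le p+1$. In particular, with the natural cell $p=1$ no third modification exists. In Sec. 4 we construct, for every $p$, a $p$-component lattice with $k=p+1$. In Sec. 5 we solve the same problem for DS, where the unconstrained variables are arbitrary functions of $X$ and $Y$.

For D=1, three successive modifications of TL are described in [3], and general constructions of Miura transformations are developed in [4], [5]. Bounds on the order of such transformations for scalar evolution equations in 1+1 dimensions were obtained in [6]. For D=2, the known scalar lattices and the substitutions between them are given in [7]–[9]. We know of no earlier bound in D=2. We return to these works in Sec. 6.

## 2. The operator of a dressing chain

Let $\mathcal F\supset\mathbb C$ be a field with commuting derivations $D_X,D_Y$. A *chain over $\mathcal F$* is a solution of (2)–(3) in nonzero elements of $\mathcal F$. Its first link is written $(\alpha,\beta)$, and angle brackets denote the linear span over $\mathcal F$.

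The Lax pair of (2) is
$$W_{n,X}=\alpha_ne_n,\qquad W_{n,Y}=\beta_ne_{n-1},\qquad e_n=W_{n+1}-W_n.\tag{4}$$
It implies
$$e_{n,X}=\alpha_{n+1}e_{n+1}-\alpha_ne_n,\qquad e_{n,Y}=\beta_{n+1}e_n-\beta_ne_{n-1},\tag{5}$$
$$W_{n,XY}=\beta_nW_{n,X}-\alpha_nW_{n,Y}.\tag{6}$$
Thus a vector solution of (4) is a Laplace sequence of conjugate nets [10].

We recall the Darboux transformation [11] in an arbitrary gauge:
$$f_{n,X}=A_nf_{n+1}+B_nf_n,\qquad f_{n,Y}=C_nf_n-G_nf_{n-1},\tag{7}$$
$$(\log A_n)_Y=C_n-C_{n+1},\qquad(\log G_n)_X=B_n-B_{n-1}.\tag{8}$$
The pair (4) is the case $A=-B=\alpha$, $C=G=\beta$. Let $(\alpha',\beta')$ be a link beginning at $A_{n-1}G_n$, and put $\rho_n=\alpha'_n/A_n=G_{n+1}/\beta'_{n+1}$. From (2) and (8),
$$\begin{aligned}(\log\rho_n)_X&=(\alpha'_{n+1}+B_{n+1})-(\alpha'_n+B_n),\\(\log\rho_n)_Y&=(C_{n+1}-\beta'_{n+1})-(C_n-\beta'_n).\end{aligned}\tag{9}$$
Direct substitution shows that $\tilde f_n=f_{n+1}-\rho_nf_n$ satisfies (7) with
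$$\tilde A_n=A_{n+1},\quad\tilde B_n=B_{n+1}+\alpha'_{n+1}-\alpha'_n,\quad\tilde C_n=C_{n+1},\quad\tilde G_n=\rho_n\beta'_n.$$
These coefficients obey (8), and $\tilde A_{n-1}\tilde G_n=\alpha'_n\beta'_n$. So the step can be repeated with the next link.

Conversely, if $\epsilon$ is a scalar solution of (7) with all $\epsilon_n\ne0$, then $\rho_n=\epsilon_{n+1}/\epsilon_n$ satisfies (9) and defines a link. Hence $k$ scalar solutions of (4) with nonzero Casorati determinants give a chain of length $k$.

For a given chain we obtain the operator
$$\mathcal L=(T-\rho^{(k)})\cdots(T-\rho^{(1)}),\qquad\rho^{(s)}_n=\alpha^{(s)}_n/\alpha_{n+s-1},\tag{10}$$
where $(Tf)_n=f_{n+1}$. Note that $\rho^{(1)}=1$.

Let $E$ be the vector space over $\mathcal F$ generated by symbols $W_n$, $n\in\mathbb Z$, with the relations $(\mathcal LW)_n=0$. Since $\mathcal LW$ satisfies equations of the form (7), formulas (4) define commuting operators $D_X,D_Y$ on $E$. Any $k$ consecutive $W_n$ form a basis of $E$. Therefore:

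**(I)** *Any $k-1$ consecutive vectors $e_n$ are linearly independent. In a nontrivial relation between $k$ consecutive $e_n$, both the first and the last coefficients are nonzero.*

The wave functions themselves need not belong to $\mathcal F$.

*Remark.* The chains of the second type in [1] contain links traversed backwards. Consider two links with a common beginning and $d_n=\alpha'_n-\alpha_n\ne0$. By the permutability theorem [11], they are completed to a square by the links with $\tilde\alpha_n=\alpha'_nd_{n+1}/d_n$ and $\tilde\alpha'_n=\alpha_nd_{n+1}/d_n$. The reflection $\alpha_n\to-\alpha_{-n}$, $\beta_n\to-\beta_{1-n}$ reverses links and gives the same statement for a common end.

So forward and backward links can be interchanged by rational formulas, provided no $d_n$ vanishes on the way. Moving the forward links to the front gives a chain leaving the initial solution. Moving the backward links to the front gives a chain arriving at it. Together these form a chain (3) of the original length. Under this proviso the bounds below apply to chains of the second type as well.

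## 3. The bound for the equations $m^kTL$

Consider a lattice with any finite number of fields and any finite range $J$:
$$u_{m,XY}=F\bigl(u_{m+i},\,u_{m+i,X},\,u_{m+i,Y};\ |i|\le J\bigr),\qquad u_m\in\mathbb C^N.\tag{11}$$
First-order systems $a_Y=P(a,b)$, $b_X=Q(a,b)$, such as (2), are images of lattices of this class under $a=u_X$, $b=v_Y$. They are therefore covered too.

Let $\nu$ label a component and a cell. The independent dynamical variables are
$$u_{\nu,0}=u_\nu,\qquad u_{\nu,j}=D_X^ju_\nu,\qquad u_{\nu,-j}=D_Y^ju_\nu\quad(j\ge1).$$
Let $\mathcal F$ be a field of functions, each depending on finitely many of these variables. We assume that it contains the variables and the components of $F$, and is closed under partial derivatives and the shifts $m\to m\pm1$. Rational, algebraic and locally defined meromorphic functions are all allowed. A chain over $\mathcal F$ has *period $p$* if the shift $m\to m+1$ acts on it as $n\to n+p$.

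**Theorem 1.** *If a chain over $\mathcal F$ has period $p$ and length $k\ge p+2$, then its initial solution $h_n$ does not depend on the dynamical variables.*

The proof compares the highest $X$- and $Y$-derivatives on which $\mathcal L$ depends.

**Variations of the chain.** Put $\partial_{\nu,j}=\partial/\partial u_{\nu,j}$. Let $\mathcal V$ be the space of derivations $\sum c_{\nu,j}\partial_{\nu,j}$ with coefficients in $\mathcal F$, such that for each $j$ only finitely many $c_{\nu,j}$ are nonzero. Let $\mathcal V_+$ and $\mathcal V_-$ be the subspaces involving only $j\ge1$ and only $j\le-1$, respectively. The space $\mathcal V$ is closed under commutators and under $\mathrm{ad}_X\delta=[\delta,D_X]$ and $\mathrm{ad}_Y\delta=[\delta,D_Y]$.

By (11), the functions $D_Xu_{\mu,-i}$ with $i\ge1$ contain no $u_{\nu,j}$ with $j\ge2$. Evaluating commutators on the dynamical variables, we get
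$$\mathrm{ad}_X\partial_{\nu,j+1}=\partial_{\nu,j}\ \ (j\ge1),\qquad\mathrm{ad}_X\partial_{\nu,1}\in\partial_{\nu,0}+\mathcal V_-,\qquad\mathrm{ad}_X^2\partial_{\nu,1}\in\mathcal V_-.\tag{12}$$
The same holds for $\mathrm{ad}_Y$, with $\partial_{\nu,-j}$ and $\mathcal V_+$ in place of $\partial_{\nu,j}$ and $\mathcal V_-$.

By periodicity, each $\delta\in\mathcal V$ annihilates $\alpha_n$, $\beta_n$ and the coefficients of $(\mathcal LW)_n$ for all large $|n|$. Hence $\delta$ extends uniquely to $E$ by the Leibniz rule and the condition $\delta W_n=0$ for $n\ll0$. By uniqueness, this extension is linear in $\delta$ and respects commutators, $\mathrm{ad}_X$ and $\mathrm{ad}_Y$. It annihilates all $W_n$ exactly when $\delta$ annihilates all coefficients of $\mathcal L$. From (4),
$$(\mathrm{ad}_X\delta)W_n=\delta(\alpha_n)e_n+\alpha_n(\delta W_{n+1}-\delta W_n)-D_X(\delta W_n).\tag{13}$$

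**Leading terms.** Let $R$ be the largest $j\ge1$ such that $\mathcal L$ depends on some $u_{\nu,j}$, with $R=0$ if there is none. Define $R'$ in the same way using $u_{\nu,-j}$. Both numbers are finite by periodicity. For $i\ge0$ put
$$\delta_{\nu,i}=\mathrm{ad}_X^{\,i+1}\partial_{\nu,R+1},\qquad\varphi_{\nu,n}=\partial_{\nu,R+1}\alpha_n.$$
Each sequence $\varphi_\nu$ has finite support in $n$. By (12), $\delta_{\nu,i}=\partial_{\nu,R-i}$ for $i<R$.

Since $\partial_{\nu,R+1}W_n=0$, formula (13) gives $\delta_{\nu,0}W_n=\varphi_{\nu,n}e_n$. In particular, if $R\ge1$ then some $\varphi_\nu$ is nonzero. Induction on $i$, using (13) and (5), gives
$$\delta_{\nu,i}W_n\in\varphi^{(i)}_{\nu,n}e_{n+i}+\langle e_n,\dots,e_{n+i-1}\rangle,\tag{14}$$
where
$$\varphi^{(0)}=\varphi,\qquad\varphi^{(i+1)}_n=\alpha_n\varphi^{(i)}_{n+1}-\alpha_{n+i+1}\varphi^{(i)}_n.$$

The map $\varphi\mapsto\varphi^{(i)}$ is linear over $\mathcal F$. Write $\min\varphi$ and $\max\varphi$ for the ends of the support of a nonzero sequence. Since all $\alpha_n\ne0$,
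$$\min\varphi^{(i)}=\min\varphi-i,\qquad\max\varphi^{(i)}=\max\varphi.$$

In the other direction put $\delta'_{\nu,i}=\mathrm{ad}_Y^{\,i+1}\partial_{\nu,-R'-1}$ and $\psi_{\nu,n}=\partial_{\nu,-R'-1}\beta_n$. The same calculation gives
$$\delta'_{\nu,i}W_n\in\psi^{(i)}_{\nu,n}e_{n-i-1}+\langle e_{n-i},\dots,e_{n-1}\rangle,\tag{15}$$
where $\psi^{(0)}=\psi$ and $\psi^{(i+1)}_n=\beta_{n-i-1}\psi^{(i)}_n-\beta_n\psi^{(i)}_{n-1}$. Now
$$\min\psi^{(i)}=\min\psi,\qquad\max\psi^{(i)}=\max\psi+i.$$

Let $\Phi$ and $\Psi$ be the spans of the sequences $\varphi_\nu$ and $\psi_\nu$. Both are invariant under the shift by one cell. From (14) and (15),
$$\mathcal V_+W_n\subset\langle e_n,\dots,e_{n+R-1}\rangle,\qquad\mathcal V_-W_n\subset\langle e_{n-R'},\dots,e_{n-1}\rangle.\tag{16}$$
Moreover, if $R'\ge1$ and $\delta=\sum c_{\nu,j}\partial_{\nu,j}\in\mathcal V_-$, then $e_{n-R'}$ enters $\delta W_n$ with the coefficient $\psi^{(R'-1)}_n$. Here $\psi=\sum_\nu c_{\nu,-1}\psi_\nu\in\Psi$ is the same sequence for all $n$.

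**The orders do not exceed $p/2$.** Let $R\ge1$, and let $\varphi,\tilde\varphi\in\Phi$ be nonzero. After shifting $\tilde\varphi$ by whole cells we may assume that
$$g=\min\tilde\varphi-\max\varphi\in\{1,\dots,p\}.$$
We claim that $g\ge2R$.

Otherwise $g=i+i'+1$ with $0\le i,i'<R$. The derivations $\delta_{\nu,i}$ and $\delta_{\mu,i'}$ are then partial derivatives, so they commute. Apply their commutator to $W_n$. By (14), the result is a combination of $e_n,\dots,e_{n+g}$. These vectors are independent by (I), because $g+1\le p+1\le k-1$.

The coefficient of $e_{n+g}$ is bilinear in $\varphi_\nu,\varphi_\mu$ and contains no derivatives of them. Its vanishing therefore extends to the whole of $\Phi$:
$$\tilde\varphi^{(i')}_n\varphi^{(i)}_{n+i'+1}-\varphi^{(i)}_n\tilde\varphi^{(i')}_{n+i+1}=0.\tag{17}$$
Take $n=\max\varphi$. The first product is zero. The second is nonzero, since $n=\max\varphi^{(i)}$ and $n+i+1=\min\tilde\varphi^{(i')}$. This contradiction proves the claim.

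Thus $2R\le p$. If $2R=p$, then $g=p$ for every pair, so all ends of all nonzero sequences in $\Phi$ are congruent modulo $p$. The mirror argument, based on (15), gives $2R'\le p$. If $2R'=p$, it gives the same congruence for $\Psi$.

**Comparison of the two directions.** By (12), $\delta_{\nu,R}-\delta'_{\nu,R'}\in\mathcal V_++\mathcal V_-$. Applying this to $W_n$ and using (14)–(16), we get a relation between $R+R'+2$ consecutive vectors:
$$\varphi^{(R)}_{\nu,n}e_{n+R}-\psi^{(R')}_{\nu,n}e_{n-R'-1}\in\langle e_{n-R'},\dots,e_{n+R-1}\rangle.\tag{18}$$

Suppose first that $R+R'\le k-3$. By (I), all $\varphi_\nu$ and $\psi_\nu$ vanish. Hence $R=R'=0$ and $\delta_{\nu,0}W_n=0$. By (12), also $\partial_{\nu,0}W_n=0$. So the whole of $\mathcal V$ annihilates all $W_n$. Formula (13) now gives $\delta\alpha_n=0$ for every $\delta\in\mathcal V$, and its $Y$-counterpart gives $\delta\beta_n=0$. This is the assertion of the theorem.

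In the remaining case $k-2\le R+R'\le p\le k-2$, so
$$R=R'=p/2\ge1,\qquad R+R'+2=k.$$
Choose $\nu$ with $\varphi_\nu\ne0$ and put $n_0=\max\varphi_\nu$. By (I), the two extreme coefficients in (18) vanish for the same values of $n$. Therefore $\psi_\nu\ne0$ and $\max\psi_\nu=n_0-R'$.

Next, (12) gives $\delta_{\nu,R+1}\in\mathcal V_-$. So there is $\psi\in\Psi$ such that, for all $n$,
$$\varphi^{(R+1)}_{\nu,n}e_{n+R+1}-\psi^{(R'-1)}_ne_{n-R'}\in\langle e_{n-R'+1},\dots,e_{n+R}\rangle.\tag{19}$$
This is again a relation between $k$ consecutive vectors. By (I), $\psi\ne0$ and $\max\psi=n_0-R'+1$.

We have found two sequences in $\Psi$ whose right ends differ by one. But these ends must be congruent modulo $p\ge2$. So the remaining case cannot occur. Q.E.D.

## 4. Equations $m^{p+1}TL$

Take the general solution of (2), (4) with $W_n\in\mathbb C^p$. More precisely, let $\mathcal K_p$ be the field of rational functions of the independent variables
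$$W_n,\qquad D_X^j\alpha_n,\qquad D_Y^j\beta_n\qquad(n\in\mathbb Z,\ j\ge0),$$
with $D_X,D_Y$ defined by (2) and (4). The constant $1$ and the $p$ components of $W$ are solutions of (4) with nonzero Casorati determinants. By Sec. 2, they give a chain of length $p+1$ over $\mathcal K_p$, compatible with the shift in $n$.

We keep only every $p$-th net, $u_m=W_{pm}$. Square brackets denote the determinant of $p$ vectors.

**Theorem 2.** *The components of $u_m$, $D_X^ju_m$ and $D_Y^ju_m$ $(j\ge1)$ are algebraically independent and generate $\mathcal K_p$. They satisfy*
$$u_{m,XY}=\beta_{pm}u_{m,X}-\alpha_{pm}u_{m,Y},\tag{20}$$
*where*
$$\begin{aligned}\alpha_{pm}&=\frac{[u_{m,X},\,D_Yu_{m+1},\dots,D_Y^{p-1}u_{m+1}]}{[u_{m+1}-u_m,\,D_Yu_{m+1},\dots,D_Y^{p-1}u_{m+1}]},\\[4pt]\beta_{pm}&=\frac{[u_{m,Y},\,D_Xu_{m-1},\dots,D_X^{p-1}u_{m-1}]}{[u_m-u_{m-1},\,D_Xu_{m-1},\dots,D_X^{p-1}u_{m-1}]}.\end{aligned}\tag{21}$$

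To prove this, note that by (5) the vectors $D_XW_n,\dots,D_X^iW_n$ span $\langle e_n,\dots,e_{n+i-1}\rangle$. Likewise, $D_YW_n,\dots,D_Y^iW_n$ span $\langle e_{n-i},\dots,e_{n-1}\rangle$. The points $W_{pm},\dots,W_{pm+p}$ form a simplex. Hence, for $0<i<p$, the vertex $W_{pm+i}$ is the unique common point of the two affine subspaces
$$u_m+\langle D_Xu_m,\dots,D_X^iu_m\rangle,\qquad u_{m+1}+\langle D_Yu_{m+1},\dots,D_Y^{p-i}u_{m+1}\rangle.\tag{22}$$

In particular, $W_{pm+1}=u_m+u_{m,X}/\alpha_{pm}$ lies in the hyperplane through $u_{m+1}$ with directions $D_Yu_{m+1},\dots,D_Y^{p-1}u_{m+1}$. This gives the first formula (21), and the second is symmetric. Equation (20) is (6).

It remains to prove independence and generation. For $0\le i<p$, assign the variables $D_X^l\alpha_{pm+i}$ and $D_Y^l\beta_{pm-i}$ to the cell $m$, and give them the weight $l+i+1$. Induction on $j$, using (5), gives
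$$D_X^ju_m=\sum_{0\le i<\min(j,p)}\alpha_{pm}\cdots\alpha_{pm+i-1}\bigl(D_X^{j-1-i}\alpha_{pm+i}\bigr)e_{pm+i}+\dots\tag{23}$$
The omitted terms are combinations of $e_{pm},\dots,e_{pm+j-1}$, with coefficients polynomial in $\alpha$-variables of weight less than $j$. For $j\le p$ these variables belong to the cell $m$. There is a symmetric formula for $D_Y^ju_m$.

Fix $m_1<m_2$ and compare two families:

- The first consists of the $W_n$ with $pm_1\le n\le pm_2$, the $\alpha$-variables of weight less than $p$ in the cells $m_1\le m<m_2$, and the $\beta$-variables of weight less than $p$ in the cells $m_1<m\le m_2$.
- The second consists of $u_m$ for $m_1\le m\le m_2$, of $D_X^ju_m$ for $m_1\le m<m_2$, and of $D_Y^ju_m$ for $m_1<m\le m_2$, where $1\le j<p$.

Each family has $p+(2p^2-p)(m_2-m_1)$ scalar members. The second is expressed rationally through the first by (23). Conversely, (22) recovers the $W_n$, and then (23) recovers the remaining variables in order of increasing weight. So the two families generate the same field, and the second is independent.

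For $j\ge p$, formula (23) is an invertible affine change from the $p$ $\alpha$-variables of weight $j$ in the cell $m$ to the $p$ components of $D_X^ju_m$. Its coefficients involve only the $W_n$ and variables of lower weight. The same holds for $Y$. The rest of the change of variables is therefore triangular. Q.E.D.

For $p=1$ we recover the known lattice [7], [8]
$$u_{m,XY}=u_{m,X}u_{m,Y}\left(\frac1{u_m-u_{m-1}}-\frac1{u_{m+1}-u_m}\right).\tag{24}$$
For $p=2$ we obtain a lattice for $u_m\in\mathbb C^2$:
$$u_{m,XY}=\frac{[u_{m,Y},\,u_{m-1,X}]}{[u_m-u_{m-1},\,u_{m-1,X}]}\,u_{m,X}-\frac{[u_{m,X},\,u_{m+1,Y}]}{[u_{m+1}-u_m,\,u_{m+1,Y}]}\,u_{m,Y}.\tag{25}$$
It is a third modification of (1). The substitution is given by $W_{2m}=u_m$ and $W_{2m+1}=u_m+u_{m,X}/\alpha_{2m}$, after which $\alpha_n,\beta_n$ are read from (4) and $h_n=\alpha_{n-1}\beta_n$.

Both (24) and (25) belong to the class (11). By Theorem 2, their fields of rational functions are $\mathcal K_1$ and $\mathcal K_2$. So **Theorem 1 is exact for $p=1$ and $p=2$**. For $p\ge3$ the right-hand side of (20) contains higher derivatives, and these lattices lie outside (11).

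## 5. Modified DS equations

Two neighbouring functions $h_n$ are the gauge invariants of the Lax operator of DS, and they determine all the others by (1). To get a $k$-th modified DS system by eliminating the potentials, one must express a chain of length $k$ through arbitrary functions $y^1,\dots,y^N$ of $X,Y$ and finitely many of their derivatives.

Accordingly, let $\mathcal F$ now be a field of functions, each depending on finitely many of the independent variables $y^\gamma_{ij}=D_X^iD_Y^jy^\gamma$. We assume that it is closed under partial derivatives.

**Theorem 3.** *For any $N$, a chain over $\mathcal F$ of length $k\ge4$ has $h_n$ independent of the variables $y^\gamma_{ij}$. For $k=3$ there is a chain with two arbitrary functions on which $h_n$ does depend.*

**Three steps are possible.** Let $W_0\in\mathbb C^2$ be arbitrary. Equation (6) determines $\alpha_0$ and $\beta_0$. Equations (2) then determine all $\alpha_n,\beta_n$, and (4) determines all $W_n$, by the classical Laplace transformations [10]. These are rational expressions in the derivatives of $W_0$.

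To see that no denominator or Casorati determinant vanishes identically, it suffices to test one example. Take $\alpha_n=\beta_n=1$, and let the two components of $W_n$ be
$$z^n\exp\bigl((z-1)X+(1-z^{-1})Y\bigr)$$
for two distinct values $z\ne0,1$. By Sec. 2, the constant $1$ and the components of $W$ give a chain of length three. Arbitrary analytic $\alpha_0,\beta_0$ occur in (6) for a suitable $W_0$, so $h_0=\alpha_0\beta_0+\beta_{0,X}$ depends on $W_0$.

**Variations of the chain.** Let $k\ge4$. We first extend $\partial_{\gamma ij}=\partial/\partial y^\gamma_{ij}$ to commuting operators $\nabla_{\gamma ij}$ on $E$ satisfying
$$[\nabla_{\gamma ij},D_X]=\nabla_{\gamma,i-1,j},\qquad[\nabla_{\gamma ij},D_Y]=\nabla_{\gamma,i,j-1}.\tag{26}$$
Operators with a negative index are understood to be zero.

Fix a basis of $E$, and let $\partial_{\gamma ij}$ act on coordinates in this basis. Choose $M$ so that the matrices of $D_X,D_Y$ involve only $y^\gamma_{ij}$ with $i,j<M$. Then the operators $\partial_{\gamma ij}$ satisfy (26) whenever $\max(i,j)\ge M$. Put
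$$\nabla_{\gamma ij}=\mathrm{ad}_Y^{\,L}\partial_{\gamma,i,j+L},\qquad L\ge M.$$
This is independent of $L$ and equals $\partial_{\gamma ij}$ when $\max(i,j)\ge M$. It satisfies (26), since $\mathrm{ad}_X$ and $\mathrm{ad}_Y$ commute.

To check commutativity, write $\nabla_{\gamma ij}=\mathrm{ad}_X^{\,L}\partial_{\gamma,i+L,j}$. By the Jacobi identity, $[\nabla_{\gamma ij},\nabla_{\gamma'i'j'}]$ is a combination of powers of $\mathrm{ad}_X$ applied to $[\partial_{\gamma,i+L,j},\nabla_{\gamma'i''j'}]$ with $i''\le i'$. These last commutators vanish for large $L$.

Each vector of $E$ is annihilated by all but finitely many $\nabla_{\gamma ij}$. Let $o(n)$ be the largest $i$ for which some $\nabla_{\gamma ij}W_n\ne0$, with $o(n)=-1$ if there is none. Let $r$ be the minimum of $o$, attained at $n$.

If $r=-1$, all $\nabla_{\gamma ij}$ annihilate $W_n$ and, by (26), its derivatives. Since $W_{n,X}$ and $W_{n,Y}$ are independent, (6) shows that they annihilate $\alpha_n$ and $\beta_n$. By (2), all $\alpha$'s and $\beta$'s are then independent of the $y^\gamma_{ij}$, as asserted.

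It remains to exclude $r\ge0$. For $a=(\gamma,j)$ write
$$a\pm1=(\gamma,j\pm1),\qquad\nabla_a=\nabla_{\gamma rj},\qquad\nabla^+_a=\nabla_{\gamma,r+1,j}.$$

**The minimum is attained at two adjacent sites.** By (6), the functions $\alpha_n,\beta_n$ contain no $y^\gamma_{ij}$ with $i\ge r+2$. Put $\phi_a=\nabla_aW_n$. Then $\nabla_a^+W_{n,X}=\phi_a$ and $\nabla^+_aW_{n,Y}=0$. Applying $\nabla_a^+$ to (6) gives
$$D_Y\phi_a+\phi_{a-1}=\beta_n\phi_a+(\nabla^+_a\beta_n)W_{n,X}-(\nabla_a^+\alpha_n)W_{n,Y}.\tag{27}$$
Now apply $\nabla^+_b$, which annihilates the left-hand side:
$$(\nabla_b^+\beta_n)\phi_a+(\nabla_a^+\beta_n)\phi_b\in\langle e_{n-1},e_n\rangle.$$

If all $\nabla_a^+\beta_n$ vanish, then $W_{n-1}=W_n-W_{n,Y}/\beta_n$ has order at most $r$. So $o(n-1)=r$.

Otherwise all $\phi_a$ lie in the plane $\langle e_{n-1},e_n\rangle$, say $\phi_a=x_ae_n+z_ae_{n-1}$. Since $k\ge4$, the vectors $e_{n-2},e_{n-1},e_n$ are independent. The coefficient of $e_{n-2}$ in (27) gives $z_a=0$. The coefficient of $e_{n-1}$ then gives $\nabla^+_a\alpha_n=x_a$. Together with $\nabla_a^+(\alpha_ne_n)=\phi_a$, this implies $\nabla_a^+e_n=0$. So $o(n+1)=r$.

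**Two adjacent minima are impossible.** Let $o(v)=o(v+1)=r$. Applying $\nabla_a^+$ to $W_{v,X}=\alpha_ve_v$ gives
$$\nabla_aW_v=\varphi_ae_v,\qquad\varphi_a=\nabla_a^+\alpha_v.$$
Finitely many of the $\varphi_a$ are nonzero, and at least one is. The identity $[\nabla_a,\nabla_b]W_v=0$ gives
$$\varphi_a\nabla_bW_{v+1}\equiv\varphi_b\nabla_aW_{v+1}\pmod{e_v}.$$
Hence there are a single vector $w\in E$ and scalars $\chi_a$ such that
$$\nabla_aW_{v+1}=\varphi_aw+\chi_ae_v.$$
Apply $\nabla_a$ to $W_{v+1,Y}=\beta_{v+1}e_v$ and use (5), (26):
$$(D_Y\varphi_a+\varphi_{a-1}-\beta_{v+1}\varphi_a)\,w+\varphi_aD_Yw\equiv\chi_a\beta_ve_{v-1}\pmod{e_v}.\tag{28}$$

Choose $b$ with $\varphi_b\ne0$ and $\varphi_{b+1}=0$. For $a=b+1$, equation (28) shows that $w\in\langle e_{v-1},e_v\rangle$. After changing the $\chi_a$, we may take $w=c\,e_{v-1}$.

For $a=b$, the coefficient of $e_{v-2}$ in (28) is $-\varphi_bc\,\beta_{v-1}$, so $c=0$. Then (28) gives $\chi_a=0$ for all $a$. Thus every $\nabla_a$ annihilates $W_{v+1}$, contrary to $o(v+1)=r$. Q.E.D.

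## 6. Conclusion

We have obtained the following.

1. A lattice (11) with a cell of $p$ Toda sites carries at most $p+1$ links of a nonconstant dressing chain. This holds for any number of fields, any range and any order of the substitution.
2. The exact maximum is two for $p=1$ and three for $p=2$. It is attained by (24) and (25).
3. For every $p$, the $(p+1)$-th modification can be written in the unconstrained variables of the $p$-component lattice (20)–(21).
4. For DS in gauge-invariant variables, exactly three links can be expressed through arbitrary functions.

One question remains open. For $p\ge3$ we do not know whether the bound of Theorem 1 is attained inside the class (11), since our examples have higher derivatives. We also do not classify substitutions unrelated to Darboux transformations.

In [1] closure was established for D=1 and for one particular elimination procedure, while the D=2 chains were only constructed. Theorems 1 and 3 show that the D=2 chains end whatever procedure is used. The lattice (24) of Shabat, Yamilov and Ferapontov [7], [8] thus lies at the last level possible with $p=1$, even among multicomponent lattices. This differs from D=1, where a third modification with the same cell exists [3]. We have not met (25), or the lattices (20)–(21) with $p\ge3$, in the literature, although the Laplace sequences behind them are classical [10].

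The bounds in [6] come from Wahlquist–Estabrook algebras, which we do not use. The idea of differentiating with respect to the highest derivative of an unknown parametrization goes back to Hilbert. It underlies the ruled manifold criterion of Sluis and Rouchon [12], and our treatment of (27) is an argument of that kind. For lattices, the additional ingredient is the finite support of a local variation, which leads to the obstruction (17).
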